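\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cT}{{\cal T}}

\begin{document}

\begin{center}
{\bf \Large The $n$-wave procedure for the scalar field in an arbitrary
space-time: covariance in all orders and all dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We extend the $n$-wave procedure (adiabatic regularization) to the scalar
field with any curvature coupling in a globally hyperbolic space-time of any
dimension $N$, with no symmetry assumed. We prove that in every Hadamard state
it gives exactly the energy-momentum tensor of the effective action method,
whatever spacelike hypersurface and smearing cutoff are used. We identify the
dimensionally regularized $n$-wave term of every order with the metric variation
of the corresponding DeWitt coefficient. For homogeneous isotropic spaces, we
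continue the momentum measure in the dimension to all orders. We also show
that, for odd $N$ and curved spatial sections, the customary subtraction omits a
term supported at zero momentum and is therefore not covariant, and we find this
term in closed form.
\end{abstract}

\section{Introduction}

The back reaction of a quantized field on the geometry is governed by the
expectation of its energy-momentum tensor (EMT), which has to be renormalized
\cite{GMM,BD}. In cosmology this is usually done by the $n$-wave procedure of
Zel'dovich and Starobinsky \cite{ZS} or, equivalently, by adiabatic
regularization \cite{PF}. The momentum and the mass of each mode are multiplied by
a large number $n$, and the leading terms of the expansion in $1/n$ are subtracted.
The rule singles out a family of spatial sections, and in its usual form it
requires separation of variables. Its agreement with covariant renormalization
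therefore needs a proof.

For four-dimensional homogeneous isotropic spaces, agreement with point splitting
was established by direct calculation in \cite{Bir}, and the divergent
subtractions were identified with geometric tensors in \cite{Bunch}.
Pavlov \cite{Pav} formulated the procedure in $N$-dimensional homogeneous
isotropic spaces of spatial curvature $K=0,\pm1$. He showed that its first three
terms, when dimensionally regularized, are those of the effective action method.
These are all the terms subtracted for $N=4,5$. That paper is our starting point.

Later comparisons also concern particular backgrounds. The sixth adiabatic order
of the EMT was checked for $N=4$ in \cite{MST}. The quantity
$\langle\varphi^2\rangle$ was compared for $K=0$, $4\le N\le12$, and for Bianchi~I
metrics in \cite{MS}. For $N=4$ and $K=0$, del R\'{\i}o and Navarro-Salas
\cite{RN} checked the coincidence limit of the two-point function through the sixth
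order and argued that the agreement persists in every order. Pla and Winstanley
\cite{PW} proved the equivalence for a charged field with $K=0$ and $N=2,4$, and
left open whether adiabatic subtraction is locally covariant in odd dimensions.
For general metrics, the Hadamard subtraction has been expressed through data on a
Cauchy surface in \cite{JKMS}.

Here we prove the equivalence for all smooth metrics, in all dimensions and
all orders. The proof compares the dependence of the two schemes on the mass and
does not require the explicit form of any counterterm. In Sec.~2, we write the EMT
of the effective action method in a form valid for any Hadamard state. In Sec.~3,
we find the large-mass behavior of the exact vacuum two-point function. In Sec.~4,
we define the $n$-wave procedure without separating variables and derive the main
results, Eqs.~(\ref{main}) and (\ref{allorders}). In Sec.~5, we return to
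homogeneous isotropic spaces, extend the identities of \cite{Pav} to all orders,
and obtain the correction needed for odd $N$, including $N=5$. Section~6 summarizes
the results. Appendix~A contains the smoothness properties used in Sec.~4, and
Appendix~B contains the expansion of the momentum measure.

We put $\hbar=c=1$, take the signature $(+,-,\dots,-)$, and follow the curvature
conventions of \cite{BD,Pav}. The integer part of $N/2$ is denoted by $L$.

\section{Counterterms of arbitrary order in the effective action method}

Let $\varphi=(\varphi_1+i\varphi_2)/\sqrt2$ be a complex scalar field of mass $m>0$
in a smooth globally hyperbolic space-time of dimension $N\ge2$, with
\begin{equation}
P\varphi=0,\qquad P=A+m^2,\qquad A=\nabla^i\nabla_i+\xi R .
\end{equation}
A state enters the EMT through the symmetric function
$$
G(x,y)=\frac12\sum_{r=1,2}
\langle\varphi_r(x)\varphi_r(y)+\varphi_r(y)\varphi_r(x)\rangle .
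$$
For a symmetric function $D(x,y)$, we write $[D]=D(x,x)$. Operators act on $x$,
except that $\partial'$ acts on $y$. The formal expectation of the metric EMT is
$\cT_{ik}(G)$, where
\begin{align}
\cT_{ik}(D)&=\cT^0_{ik}(D)+\tfrac12m^2g_{ik}[D],\nonumber\\
\cT^0_{ik}(D)&=[\partial_i\partial'_kD]
-\tfrac12g_{ik}g^{pq}[\partial_p\partial'_qD]\nonumber\\
&\quad-\xi\bigl(R_{ik}-\tfrac12Rg_{ik}+\nabla_i\nabla_k
-g_{ik}\nabla^j\nabla_j\bigr)[D].
\label{T}
\end{align}
The classical conservation identity reads
$\nabla^i\cT_{ik}(D)=[\partial'_kPD]$, and likewise for $\cT^0$ and $A$.

Let $s(x,y)$ be the squared geodesic distance in a convex neighborhood, taken
positive for spacelike separation. Since $[s]=[\partial_is]=0$ and
$[\partial_i\partial'_ks]=2g_{ik}$, for smooth $\Phi(s)$ and symmetric $u(x,y)$
we have
\begin{equation}
\cT^0_{ik}\bigl(u\,\Phi(s)\bigr)=\Phi(0)\,\cT^0_{ik}(u)+(2-N)\,\Phi'(0)\,g_{ik}[u].
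\label{prod}
\end{equation}
The DeWitt coefficients $u_j(x,y)$, with the Van Vleck factor included, are the
smooth functions determined by $[u_0]=1$ and
\begin{equation}
(\partial_\theta+A)\Bigl(\theta^{-N/2}e^{-s/4\theta}\sum_{j=0}^Ju_j\theta^j\Bigr)
=\theta^{J-N/2}e^{-s/4\theta}Au_J,\qquad J=0,1,\dots
\label{DW}
\end{equation}
They are symmetric in $x,y$ \cite{Mor}. We put $u_{-1}=0$, $a_l=[u_l]$, and
\begin{equation}
E^{(l)}_{ik}=\frac1{\sqrt{|g|}}\,\frac{\delta}{\delta g^{ik}}
\int a_l\sqrt{|g|}\,d^Nx .
\end{equation}
For example, $E^{(0)}_{ik}=-g_{ik}/2$ and
$E^{(1)}_{ik}=(\frac16-\xi)(R_{ik}-\frac12Rg_{ik})$.

We need a local expression for $E^{(l)}_{ik}$, which follows from a standard heat
kernel argument (cf.\ \cite{HM}). Take a closed manifold with a negative definite
metric, so that $A$ is elliptic and bounded below. If $A\phi=\nu\phi$ and $\phi$ is
real, the definition of the metric EMT gives
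$$
(\phi,\delta A\,\phi)=-\int\bigl(\cT^0_{ik}(\phi\otimes\phi)
-\tfrac12\nu g_{ik}\phi^2\bigr)\delta g^{ik}\sqrt{|g|}\,d^Nx .
$$
With ${\cal K}_\theta$ denoting the kernel of $e^{-\theta A}$, Duhamel's formula
then yields
$$
\delta\,{\rm Tr}\,e^{-\theta A}=\theta\int\bigl(\cT^0_{ik}({\cal K}_\theta)
+\tfrac12g_{ik}\,\partial_\theta[{\cal K}_\theta]\bigr)
\delta g^{ik}\sqrt{|g|}\,d^Nx .
$$
The expansion
${\cal K}_\theta\sim(4\pi\theta)^{-N/2}e^{-s/4\theta}\sum u_j\theta^j$ can be
differentiated in the points, in $\theta$, and in parameters \cite{Gil}. Comparing
powers of $\theta$ with the help of (\ref{prod}), we obtain
\begin{equation}
E^{(l)}_{ik}=\cT^0_{ik}(u_{l-1})+\tfrac12(l-1)\,g_{ik}\,a_l .
\label{E}
\end{equation}
Both sides are polynomials in $g_{ik}$, $g^{ik}$, and the derivatives of $g_{ik}$,
with coefficients independent of the signature. They agree on an open set of these
variables, so (\ref{E}) also holds for Lorentzian metrics.

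The truncated DeWitt--Schwinger series is
\begin{equation}
H_J=\sum_{j=0}^Ju_jF_j,\qquad
F_j(s;m)=\frac2{(4\pi)^{N/2}}\int_0^\infty\theta^{\,j-N/2}
e^{-m^2\theta-s/4\theta}\,d\theta .
\label{H}
\end{equation}
Let $v=(v^0,{\bf v})$ be the components of $\exp_y^{-1}x$ in an orthonormal frame.
Singular functions of $s$ are always understood as half the sum of their boundary
values at $s={\bf v}^2-(v^0\mp i0)^2$. In particular, with
$\omega=({\bf k}^2+m^2)^{1/2}$,
\begin{equation}
F_j=\Bigl(-\frac{\partial}{\partial m^2}\Bigr)^{j}
\int\frac{d^{N-1}k}{(2\pi)^{N-1}}\,e^{i{\bf kv}}\,\frac{\cos\omega v^0}{\omega}.
\label{FF}
\end{equation}
We use two standard properties of this construction \cite{HM,DF}. First,
\begin{equation}
PH_J=F_J\,Au_J
\label{PH}
\end{equation}
in either argument. Second, in a Hadamard state $G-H_J$ has any prescribed number
of continuous derivatives near the diagonal once $J$ is large. Below, $G$ is such
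a state and $J$ is large.

To regularize dimensionally, add $z-N$ flat spatial directions. This leaves $u_j$
unchanged and replaces $N$ by $z$ in (\ref{prod}) and (\ref{H}). Continuation in
$z$ gives $F_j(0)=w_{j+1}(z)$ and $F_j'(0)=-w_j(z)/4$, where
\begin{equation}
w_j(z)=\frac{2\,m^{z-2j}}{(4\pi)^{z/2}}\,\Gamma\Bigl(j-\frac z2\Bigr),\qquad
w_{j+1}=-\frac{\partial w_j}{\partial m^2}=\frac{j-z/2}{m^2}\,w_j .
\label{w}
\end{equation}
We omit the overall factor $M^{N-z}$ that restores the physical dimension.
Equations (\ref{prod}) and (\ref{w}) give
\begin{equation}
\cT_{ik}(u_jF_j)=w_{j+1}\cT^0_{ik}(u_j)+\tfrac12(j-1)\,w_j\,g_{ik}a_j ,
\label{Tj}
\end{equation}
and therefore, by (\ref{E}),
$$
\cT_{ik}(H_J)=\sum_{l=0}^Jw_l(z)E^{(l)}_{ik}+w_{J+1}(z)\,\cT^0_{ik}(u_J).
$$
The term $w_l(z)E^{(l)}_{ik}$ is the EMT of the term $\frac12w_l(z)a_l$ of the
effective Lagrangian. The terms with $l\le L$ are absorbed in the constants of the
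bare gravitational Lagrangian. What remains of
$\cT_{ik}(G-H_J)+\cT_{ik}(H_J)$ at $z=N$ is
\begin{equation}
T^{\rm ea}_{ik}=\cT_{ik}(G-H_J)+\sum_{l=L+1}^Jw_lE^{(l)}_{ik}
+w_{J+1}\cT^0_{ik}(u_J),\qquad w_l\equiv w_l(N).
\label{Tea}
\end{equation}

We take (\ref{Tea}) as the definition of the EMT in the effective action method.
It is the DeWitt--Christensen prescription \cite{Chr} with the dependence on the
state retained, as was done for $N=4$ in \cite{HM}. By (\ref{E}) and (\ref{Tj}),
it is independent of $J$. It is conserved, because $\nabla^iE^{(l)}_{ik}=0$ and
the divergences of the first and last terms cancel by (\ref{PH}). The subtraction
is local, covariant, and independent of the state, and $T^{\rm ea}_{ik}=0$ in the
Minkowski vacuum.

\section{Vacuum of the scalar field at large mass}

The $n$-wave terms are obtained from the vacuum that diagonalizes the Hamiltonian
at an initial instant. Terms depending on that instant are absent if the metric
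is initially static \cite{Pav}. We therefore consider a {\it reference space-time}
\begin{equation}
ds^2=dt^2-h_{\alpha\beta}(t,{\bf x})\,dx^\alpha dx^\beta,\qquad t_0\le t\le0,
\label{ref}
\end{equation}
in which $h$ is independent of $t$ near $t_0$. We assume that either the spatial
sections are closed or all the metrics $h(t)$ are invariant under one transitive
group. This imposes no restriction near a given point of a given spacelike
hypersurface $t=0$. Indeed, Gaussian coordinates bring the metric to the form
(\ref{ref}) there, and a partition of unity joins $h$ to a constant flat metric on
a torus.

For large $m$, the operator $\hat\omega^2=-\Delta_{h(t_0)}+\xi R+m^2$ is positive.
Denote the Cauchy data of a function $D(x,y)$ at equal times by
$D^{ab}=\partial_t^a\partial_{t'}^bD$, $a,b=0,1$. The vacuum function $G_m$ solves
the field equation in both arguments, with the data
\begin{equation}
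G_m^{00}=\hat\omega^{-1},\qquad G_m^{01}=G_m^{10}=0,\qquad G_m^{11}=\hat\omega
\qquad\mbox{at }t=t_0 .
\end{equation}

Call a family of functions {\it negligible} if, for every $r$, its $C^r$ norm on
compact sets is $O(m^{-r})$ as $m\to\infty$, provided $J$ is large enough
depending on $r$. For bounded $v^0$ and $m\ge1$, each derivative in $m^2$ in
(\ref{FF}) gains a factor $\omega^{-1}$. Hence
$$
|\partial_v^\alpha F_J|\le C\,m^{N-2+|\alpha|-J}\qquad(J>N-2+|\alpha|),
$$
and the right-hand side of (\ref{PH}) is negligible. So is $H_J$ in the region
$s>0$, by (\ref{H}). We shall prove the following property for every $t$:
\begin{quote}
$(*_t)$ \ At time $t$, the Cauchy data of $G_m-H_J$ are negligible near the
diagonal, and those of $G_m$ are negligible off the diagonal.
\end{quote}
The argument is that of \cite{FSW}, with the dependence on $m$ kept under control.

At $t=t_0$, we use
$$
\hat\omega^{-1}=2\int_0^\infty(4\pi\theta)^{-1/2}e^{-m^2\theta}\,
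e^{-\theta(-\Delta+\xi R)}\,d\theta .
$$
On compact sets and with any fixed number of derivatives, the spatial heat kernel
is $O(e^{C\theta})$ for $\theta\ge1$. As $\theta\to0$, it is $O(\theta^\infty)$ off
the diagonal. Near the diagonal, it differs from its expansion of order $J$ by
$O(\theta^r)$ once $J$ is large (see \cite{Gil}, and \cite{CGT} for the localization
on complete manifolds). In a product space-time, the $u_j$ are the coefficients of
this spatial expansion. Integration in $\theta$ thus reproduces (\ref{H}) with a
negligible error, which proves the assertion for $G_m^{00}$. Next, $H_J$ is an even
function of $t-t'$. Therefore $H_J^{01}=H_J^{10}=0$ and
$H_J^{11}=\hat\omega^2H_J^{00}-F_JAu_J$. Since $G_m^{11}=\hat\omega^2G_m^{00}$, we
obtain $(*_{t_0})$.

To advance in time, we note that a solution of $P\phi=f$ with negligible data and
source is negligible in the domain of dependence. Indeed, for $m\ge1$ the energy
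$\int(|\partial_t\phi|^2+|\nabla\phi|^2+m^2|\phi|^2)$ on sections of a backward
cone obeys Gronwall's inequality with a constant independent of $m$. The same holds
for the sum of the energies of the spatial derivatives up to any order, because
their commutators with $P$ contain neither $m$ nor $\partial_t^2$. Higher time
derivatives are found from the equation at the cost of finitely many powers of $m$,
and Sobolev's inequality gives the $C^r$ bounds. Derivatives in parameters of the
data and source are estimated in the same way. A function of two points is treated
by evolving first one argument and then the other.

Measure spatial distances with $h(t_0)$, and let $c_0$ bound the speed of light.
Choose $\delta>0$ so small that the product of any time interval of length $\delta$
and any ball of radius $10c_0\delta$ lies in a small convex neighborhood. Compactness
or homogeneity makes this possible. Assume $(*_t)$, and take two points at a common
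time in $[t,t+\delta]$.

If their distance exceeds $3c_0\delta$, their pasts meet the section $t$ in disjoint
compact sets. Then $G_m$ has negligible data and no source, and so it is negligible.
If their distance is less than $4c_0\delta$, both pasts lie in one convex
neighborhood. Distinct points of a section have $s>0$, so the data of $G_m-H_J$ are
negligible throughout the relevant region. Its sources (\ref{PH}) are also negligible.
Thus $G_m-H_J$ is negligible, and off the diagonal so is $G_m$. This proves $(*_{t'})$
for $t'\in[t,t+\delta]$. After finitely many steps, we reach the required statement.

\medskip\noindent
(I) {\it In every reference space-time, the Cauchy data of $G_m-H_J$ at $t=0$ are
negligible near the diagonal.}

\section{The $n$-wave procedure in an arbitrary space-time}

Fix a point, a spacelike hypersurface $\Sigma$ through it, and Gaussian coordinates
in which the point is the origin and $\Sigma$ is $t=0$. Put $t_i=\partial_it$.
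Eliminating second time derivatives from (\ref{T}) by the field equation, as is done
in mode sums, gives
\begin{equation}
\cT^\Sigma_{ik}(D)=\cT_{ik}(D)+2\xi\,(t_it_k-g_{ik})\,[PD].
\label{TS}
\end{equation}
This expression contains only the data $D^{ab}$ and their spatial derivatives, and
it is affine in $m^2$.

In the absence of modes, we cut off large momenta by smearing the Cauchy data of
the field:
\begin{equation}
(C_\Lambda\phi)({\bf x})=\int\kappa({\bf x},{\bf v},\Lambda^{-1})\,
\phi({\bf x}+{\bf v}/\Lambda)\,d^{N-1}v .
\label{C}
\end{equation}
Here $\kappa({\bf x},{\bf v},\varepsilon)$ is any real smooth function, defined for
small $|{\bf x}|$ and $|\varepsilon|$ and supported in a fixed ball in ${\bf v}$,
such that
\begin{equation}
\int\kappa({\bf x},{\bf v},0)\,d^{N-1}v=1,\qquad
\kappa({\bf x},-{\bf v},-\varepsilon)=\kappa({\bf x},{\bf v},\varepsilon).
\label{kappa}
\end{equation}
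Examples are the momentum cutoff $\chi({\bf k}/\Lambda)$ and the spectral cutoff
$\chi(\sqrt{-\Delta+{\rm const}}/\Lambda)$ (see Appendix~A). In both, $\chi$ is real
and even, $\chi(0)=1$, and the Fourier transform of $\chi$ is smooth and compactly
supported.

Let $\cT^\Lambda_{ik}(D)$ be (\ref{TS}) at the origin, with $D^{ab}$ replaced by
$(C_\Lambda\otimes C_\Lambda)D^{ab}$. It is finite for $D=G$. For $D$ of class $C^2$,
it is bounded by $C(1+m^2)\|D\|_{C^2}$ uniformly in large $\Lambda$ and tends to
$\cT^\Sigma_{ik}(D)$ as $\Lambda\to\infty$.

We define the $n$-wave terms by scaling the cutoff and the mass together in the
exact vacuum EMT of a reference space-time:
\begin{equation}
n^{-N}\,\cT^{\Lambda}_{ik}(G_m)\Big|_{\Lambda\to n\Lambda,\ m\to nm}\sim
\sum_{l\ge0}n^{-2l}\,T^{(l)}_{ik}(\Lambda,m),\qquad n\to\infty .
\label{nw}
\end{equation}
For a Hadamard state $G$ of the original space-time, we then put
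\begin{equation}
T^{\rm nw}_{ik}=\lim_{\Lambda\to\infty}\Bigl(\cT^\Lambda_{ik}(G)
-\sum_{l=0}^LT^{(l)}_{ik}(\Lambda,m)\Bigr).
\label{Tnw}
\end{equation}
The existence of the expansion and of the limit is proved below.

This definition contains the usual one. For a Bianchi~I metric, the cutoff vacuum
EMT is $\int\chi^2({\bf k}/\Lambda)\,\tau_{ik}({\bf k},m)\,d^{N-1}k$, where
$\tau_{ik}$ is the contribution of a mode. The left-hand side of (\ref{nw}) becomes
$$
\int\chi^2({\bf k}/\Lambda)\,n^{-1}\tau_{ik}(n{\bf k},nm)\,d^{N-1}k ,
$$
and $n^{-1}\tau_{ik}(n{\bf k},nm)$ is the $n$-wave of \cite{ZS}. Its WKB expansion is
uniform in ${\bf k}$, as recalled in Sec.~5, and can be integrated term by term.

We first establish (\ref{nw}). By (I), replacing $G_m$ with $H_J$ changes its
left-hand side by an arbitrarily high power of $1/n$. To expand $\cT^\Lambda(H_J)$,
we use the metrics $g^\varepsilon_{ik}(X)=g_{ik}(\varepsilon X)$, as in the scaling
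expansion of \cite{HW}. They depend smoothly on $\varepsilon$, also at
$\varepsilon=0$. Their squared distance and DeWitt coefficients are
$$
s^\varepsilon=\varepsilon^{-2}s(\varepsilon X,\varepsilon Y),\qquad
u_j^\varepsilon=\varepsilon^{2j}u_j(\varepsilon X,\varepsilon Y).
$$
Since $F_j(\varepsilon^2s;m)=\varepsilon^{2j+2-N}F_j(s;\varepsilon m)$ for
$\varepsilon>0$, the substitution $x=X/\Lambda$ gives
\begin{equation}
\cT^\Lambda(H_J)=\Lambda^Nf(m/\Lambda,1/\Lambda).
\label{f}
\end{equation}
We omit tensor indices when no confusion can arise. The function
$f(\bar m,\varepsilon)$ is the same expression, evaluated for the metric
$g^\varepsilon$, the mass $\bar m$, and the smearing
$\int\kappa(\varepsilon{\bf X},{\bf v},\varepsilon)\phi({\bf X}+{\bf v})\,d^{N-1}v$.
It is smooth for $\bar m>0$ and small $|\varepsilon|$ (Appendix~A). By
(\ref{kappa}), changing the sign of $\varepsilon$ amounts to the reflection
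$X\to-X$. This leaves a tensor of rank two at the origin unchanged, so $f$ is even
in $\varepsilon$. Taylor's formula now proves (\ref{nw}), with
\begin{equation}
T^{(l)}(\Lambda,m)=\frac{\Lambda^{N-2l}}{(2l)!}\,
\frac{\partial^{2l}f}{\partial\varepsilon^{2l}}\Bigl(\frac m\Lambda,0\Bigr).
\label{Tl}
\end{equation}
Only $u_0,\dots,u_l$ contribute to (\ref{Tl}). For a given cutoff, it depends only
on the metric and its derivatives up to order $2l$ at the origin. In particular,
it is independent of the reference space-time.

We now remove the cutoff, which means letting both arguments of $f$ tend to zero.
The part of $F_j$ that contains negative powers of $m$ as $m\to0$ is the polynomial
\begin{equation}
Z_j(s;m)=\sum_{0\le r<j+1-N/2}\frac{w_{j+1-r}}{r!}\Bigl(-\frac s4\Bigr)^r .
\label{Z}
\end{equation}
Let $f_Z$ be obtained from $f$ by replacing each $F_j$ with $Z_j$. It is shown in
Appendix~A that
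\begin{equation}
f(\bar m,\varepsilon)=f_Z(\bar m,\varepsilon)+f_1(\bar m,\varepsilon)
+f_2(\bar m,\varepsilon)\ln\bar m ,
\label{split}
\end{equation}
where $f_1$ and $f_2$ are even in $\varepsilon$ and smooth also at $\bar m=0$.

The subtraction in (\ref{Tnw}) removes from (\ref{f}) the Taylor polynomial of
degree $2L$ in $\varepsilon$. The last two terms of (\ref{split}) then leave
$O(\Lambda^{N-2L-2}\ln\Lambda)$, which tends to zero. The function $\sum u_jZ_j$ is
smooth and is a Laurent polynomial in $m$. By (\ref{C}), therefore,
\begin{equation}
\Lambda^Nf_Z(m/\Lambda,1/\Lambda)=\sum_\nu m^\nu y_\nu(1/\Lambda),\qquad
\sum_\nu m^\nu y_\nu(0)=\cT^\Sigma\Bigl(\sum_{j\le J}u_jZ_j\Bigr).
\label{y}
\end{equation}
The sums over $\nu$ are finite, $\nu\equiv N\pmod2$, and the $y_\nu$ are smooth and
even. The subtraction removes exactly those monomials $m^\nu\Lambda^{-k}$ of their
Taylor series for which $\nu-k\ge0$. Hence the terms with $\nu\ge0$ disappear in the
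limit, while those with $\nu<0$ tend to $m^\nu y_\nu(0)$. Thus the limit (\ref{Tnw})
exists, and
\begin{equation}
T^{\rm nw}=\cT^\Sigma(G-H_J)
+\Bigl\{\cT^\Sigma\Bigl(\sum_{j\le J}u_jZ_j\Bigr)\Bigr\}_- ,
\label{lim}
\end{equation}
where $\{\ \}_-$ selects the negative powers of $m$. The cutoff has dropped out.

By (\ref{Z}), $Z_j(0)=w_{j+1}$ and $Z_j'(0)=-w_j/4$ whenever these quantities have
negative degree in $m$, and they vanish otherwise. Consequently,
$\{\cT(u_jZ_j)\}_-$ consists of the terms of negative degree in (\ref{Tj}). Next,
compare the negative powers of $m$ in (\ref{PH}) at fixed $s>0$, and then let the
points coincide. This gives $\{[P\sum u_jZ_j]\}_-=w_{J+1}[Au_J]$. In view of
(\ref{E}) and (\ref{TS}), the second term of (\ref{lim}) equals
\begin{equation}
\sum_{l=L+1}^Jw_lE^{(l)}_{ik}
+w_{J+1}\Bigl(\cT^0_{ik}(u_J)+2\xi(t_it_k-g_{ik})[Au_J]\Bigr).
\label{neg}
\end{equation}
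Since $PG=0$, the first term of (\ref{lim}) equals
$$
\cT_{ik}(G-H_J)-2\xi(t_it_k-g_{ik})\,w_{J+1}[Au_J].
$$
The terms containing the normal $t_i$ cancel, and the sum is (\ref{Tea}). We have
proved our main result.

\medskip\noindent
(II) {\it In every smooth globally hyperbolic space-time of dimension $N\ge2$, for
all $m>0$ and $\xi$, every Hadamard state, every spacelike hypersurface, and every
cutoff (\ref{C}), the limit (\ref{Tnw}) exists and}
\begin{equation}
T^{\rm nw}_{ik}=T^{\rm ea}_{ik}.
\label{main}
\end{equation}
{\it No additional finite renormalization is needed.}
\medskip

We next determine the geometric structure of the individual terms. At finite
$\Lambda$ they depend on $\Sigma$ and $\kappa$, and for $l\le L$ they generally
diverge as $\Lambda\to\infty$. To isolate their geometric part, apply ${\cal D}^p$,
where ${\cal D}=-\partial/\partial m^2$, $p\ge0$, and $l+p>N/2$. Because
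${\cal D}F_j=F_{j+1}$ and $\cT^\Lambda$ is affine in $m^2$,
\begin{equation}
{\cal D}^p\,\cT^\Lambda(H_J)=\cT^\Lambda\Bigl(\sum u_jF_{j+p}\Bigr)
+p\,({\cal D}\cT^\Lambda)\Bigl(\sum u_jF_{j+p-1}\Bigr).
\label{Dp}
\end{equation}
This expression has the representations (\ref{f}), (\ref{split}), and (\ref{y}), with
$\Lambda^{N-2p}$ in place of $\Lambda^N$. Its Taylor term of order $2l$ is
${\cal D}^pT^{(l)}$. The parts $f_1,f_2$ contribute
$O(\Lambda^{N-2p-2l}\ln\Lambda)\to0$. The part $f_Z$ tends to the term of degree
$N-2p-2l<0$ in $m$ of the right-hand side of (\ref{Dp}), taken with $\cT^\Sigma$ for
$\cT^\Lambda$ and $Z$ for $F$.

Take $J\ge l$. By the differentiated identity (\ref{PH}), the last term of (\ref{TS})
contributes only in the lower degree $N-2p-2J-2$. By (\ref{Tj}) and
$({\cal D}\cT_{ik})(D)=-\frac12g_{ik}[D]$, the required term is
$$
w_{l+p}\Bigl(\cT^0_{ik}(u_{l-1})+\tfrac12(l+p-1)g_{ik}a_l
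-\tfrac12\,p\,g_{ik}a_l\Bigr).
$$
Using (\ref{E}), we arrive at
\begin{equation}
\lim_{\Lambda\to\infty}{\cal D}^p\,T^{(l)}_{ik}(\Lambda,m)=w_{l+p}\,E^{(l)}_{ik},
\qquad l+p>N/2 .
\label{allorders}
\end{equation}

Adding $2q=z-N$ flat directions replaces $m^2$ by $m^2+{\bf k}_\perp^2$ and introduces
the integration $d^{2q}k_\perp/(2\pi)^{2q}$. Dimensional regularization defines this
integral by $p$ integrations by parts in $y={\bf k}_\perp^2$, after which the cutoff
is unnecessary. By (\ref{allorders}), the result is
$$
\frac{(4\pi)^{-q}}{\Gamma(p+q)}\int_0^\infty y^{p+q-1}\,
w_{l+p}\big|_{m^2\to m^2+y}\,dy\;E^{(l)}_{ik}=w_l(z)\,E^{(l)}_{ik}.
$$
The integral converges for $-p<{\rm Re}\,q<l-N/2$. This gives the following statement.

\medskip\noindent
(III) {\it For every $l$, the dimensionally regularized $n$-wave term of order $l$ is
$w_l(z)E^{(l)}_{ik}$. The subtractions $l\le L$ thus renormalize the coefficients of
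the invariants $a_0,\dots,a_L$ in the gravitational Lagrangian. For $l>L$, the term
$T^{(l)}_{ik}(\Lambda,m)$ itself converges to the DeWitt--Schwinger term
$w_lE^{(l)}_{ik}$.}
\medskip

Statements (II) and (III) remain true in a smooth external electromagnetic potential
${\cal A}_i$ and with a smooth real potential $V$ added to $A$. In that case one takes
$G=\langle\varphi(x)\varphi^*(y)+\varphi^*(y)\varphi(x)\rangle$, uses gauge-covariant
derivatives and real parts in (\ref{T}) and (\ref{TS}), and adds $\frac12Vg_{ik}[D]$
to $\cT^0_{ik}$. The $u_j$ are Hermitian \cite{Kam}, and (\ref{E}) holds for the
variation at fixed ${\cal A}_i$ and $V$. In Sec.~3, the potentials are switched off
near $t_0$ and add only lower-order terms independent of $m$ to the energy estimate.
In the present section, they scale as $\varepsilon{\cal A}_i(\varepsilon X)$ and
$\varepsilon^2V(\varepsilon X)$, which respects the reflection. No other step in the
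derivation of (II) and (III) changes. This scaling assigns adiabatic order one to
${\cal A}_i$, as in \cite{PW}. The adiabatic EMT considered there is therefore locally
covariant in odd dimensions too. The choice $V=-m^2$ covers a massless field, with
$m$ as the subtraction scale.

\section{The homogeneous isotropic space}

Let $N\ge3$ and
$$
ds^2=a^2(\eta)\,(d\eta^2-\gamma_{\alpha\beta}dx^\alpha dx^\beta),
$$
where $\gamma$ is the metric of the simply connected space of curvature $K=0,\pm1$.
Put $\rho=(N-2)/2$, and label the modes by the eigenvalues $\lambda^2$ of
$-\Delta_\gamma+\rho^2K$. Their time dependence is $a^{-\rho}g_\lambda(\eta)$, where
$$
g_\lambda''+\Omega^2g_\lambda=0,\qquad
\Omega^2=\omega^2+\Bigl(\xi-\frac{N-2}{4(N-1)}\Bigr)a^2R,\qquad
\omega^2=\lambda^2+m^2a^2 .
$$
With the spectral cutoff $\chi(\lambda/\Lambda)$, the vacuum EMT derived in Sec.~3 of
\cite{Pav} takes the form
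\begin{equation}
\cT^\Lambda_{ik}(G_m)=\frac{B_N}{a^{N-2}}\int\chi^2\Bigl(\frac\lambda\Lambda\Bigr)
\tau_{ik}\,d\mu(\lambda),\qquad
B_N=\frac{8\sqrt\pi}{(4\pi)^{N/2}\,\Gamma(\frac{N-1}2)} .
\label{modes}
\end{equation}
The measure $d\mu$ is given in Appendix~B. The density $\tau_{ik}$ is a linear
combination of $|g_\lambda|^2$, $(|g_\lambda|^2)'$, and $|g'_\lambda|^2$ with
coefficients rational in $N$. The first coefficient is affine in $\lambda^2$ and
$m^2$, and the others do not contain them.

For a scale factor that is constant near the initial instant, the vacuum modes have
the WKB expansion given by
$$
|g_\lambda|^2=\frac1W,\qquad |g_\lambda'|^2=W+\frac{W'^2}{4W^3},\qquad
W^2=\Omega^2-\frac{W''}{2W}+\frac{3W'^2}{4W^2},
$$
where the last equation is iterated from $W=\omega$. On a compact time interval, the
function $\omega/(\lambda^2+m^2)^{1/2}$ is bounded below and has bounded derivatives,
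uniformly in $\lambda$ and $m$. The standard error bounds \cite{Olver} therefore give
\begin{equation}
\tau_{ik}=\sum_{j=0}^{j_0}\tau_{ik}[j]+O(\omega^{-1-2j_0}),\qquad\omega\to\infty .
\label{wkb}
\end{equation}
Each $\tau_{ik}[j]$ is a finite sum of terms $m^{2b}\omega^{1-2j-2b}$, $b\ge0$, with
coefficients rational in $N$ and independent of $\lambda$ and $m$. In particular,
\begin{equation}
\tau_{00}[0]=\frac\omega2,\qquad
\tau_{\alpha\beta}[0]=\frac{\gamma_{\alpha\beta}\,\lambda^2}{2(N-1)\,\omega}.
\label{t0}
\end{equation}

To obtain (\ref{nw}), we must also expand the measure. In \cite{Pav}, its density is
expanded at each fixed $\lambda>0$. We need instead its expansion as a distribution,
in the sense of \cite{EF}. Define polynomials $b_r(z)$ and $c_r(z)$ by
\begin{equation}
\Bigl(\frac{t}{2\sinh(t/2)}\Bigr)^{z-2}=\sum_{r\ge0}b_r(z)\,t^{2r},\qquad
c_r(z)=b_r(z)\prod_{k=1}^{2r}(z-2-k).
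\label{cr}
\end{equation}
Appendix~B shows that, for every even Schwartz function $\phi$,
\begin{gather}
\int\phi(\lambda/n)\,d\mu(\lambda)\sim\sum_{r\ge0}n^{N-1-2r}K^r\sigma_r(\phi),
\label{meas}\\
\sigma_r(\phi)=\lim_{z\to N}c_r(z)\int_0^\infty\lambda^{z-2-2r}\phi(\lambda)\,d\lambda ,
\label{sigma}
\end{gather}
where the integral is continued analytically in $z$.

Substitute (\ref{wkb}) in (\ref{modes}), and scale $\Lambda$ and $m$. After division
by $n^N$, the remainder contributes $O(n^{-2-2j_0})$. The function $\tau_{ik}[j]$ is
homogeneous of degree $1-2j$ in $(\lambda,m)$ and is smooth and even in $\lambda$.
Thus (\ref{meas}) gives
\begin{equation}
T^{(l)}_{ik}(\Lambda,m)=\frac{B_N}{a^{N-2}}\sum_{r=0}^lK^r\,
\sigma_r\bigl(\chi^2(\lambda/\Lambda)\,\tau_{ik}[l-r]\bigr).
\label{TlK}
\end{equation}

Following \cite{Pav}, we now continue in the dimension of the isotropic space itself,
instead of adding flat directions. With $N$ replaced by $z$ in $\tau_{ik}[j]$, put
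\begin{equation}
T^{(l)}_{ik,z}=\frac{B_z}{a^{z-2}}\sum_{r=0}^lc_r(z)K^r
\int_0^\infty\lambda^{z-2-2r}\,\tau_{ik}[l-r]\,d\lambda .
\label{Tlz}
\end{equation}
For $j=l-r$, the integrals are defined by the beta-function formula
$$
\int_0^\infty\lambda^{z-2-2r}\omega^{1-2j-2b}\,d\lambda=(ma)^{z-2l-2b}\,
\frac{\Gamma(\frac{z-1}2-r)\,\Gamma(l+b-\frac z2)}{2\,\Gamma(j+b-\frac12)} .
$$
It follows that $T^{(l)}_{ik,z}=w_l(z)\,Q^{(l)}_{ik}(z)$, where $Q^{(l)}_{00}$ and the
coefficient of $\gamma_{\alpha\beta}$ in $Q^{(l)}_{\alpha\beta}$ are rational in $z$
and independent of $m$.

Fix an integer $N\ge3$, and apply ${\cal D}^p$ with $l+p>N/2$. The integrals in
(\ref{Tlz}) now converge at infinity for $z$ near $N$. By (\ref{sigma}) and
(\ref{TlK}),
$$
\lim_{z\to N}w_{l+p}(z)\,Q^{(l)}_{ik}(z)
=\lim_{\Lambda\to\infty}{\cal D}^p\,T^{(l)}_{ik}(\Lambda,m).
$$
Equation (\ref{allorders}) then gives $Q^{(l)}_{ik}(N)=E^{(l)}_{ik}$ for every integer
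$N\ge3$. Hence $Q^{(l)}_{ik}(z)$ is the unique rational continuation
$E^{(l)}_{ik}(z)$ of these components, and we have the following result.

\medskip\noindent
(IV) {\it For every $l$ and $K=0,\pm1$, the measure
$\sum_rc_r(z)K^r\lambda^{z-2-2r}d\lambda$ gives}
\begin{equation}
T^{(l)}_{ik,z}=w_l(z)\,E^{(l)}_{ik}(z)
\label{FRW}
\end{equation}
{\it identically in the complex dimension $z$.}
\medskip

For $K\ne0$, no other coefficients have this property, since $c_l$ enters the $l$th
identity linearly with a nonzero multiplier. The cases $l=0,1,2$ of (\ref{FRW}) are the
identities of \cite{Pav}. Indeed, (\ref{cr}) gives
\begin{align*}
c_1&=-\tfrac1{24}(z-2)(z-3)(z-4),\\
c_2&=\tfrac1{5760}(z-2)(z-3)(z-4)(z-5)(z-6)(5z-8),
\end{align*}
and $c_1K$, $c_2K^2$ are the coefficients $\alpha_z$, $\beta_z$ found there.

It remains to compare (\ref{TlK}) with the subtraction performed directly in an integer
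dimension. Pointwise expansion of the density amounts to setting $z=N$ in
$c_r(z)\lambda^{z-2-2r}$ before integrating. Denote the EMT obtained from (\ref{Tnw})
with these subtractions by $T^{\rm pw}_{ik}$. It coincides with the sharp-cutoff
expression of \cite{Pav} whenever the latter converges, because
$\chi^2(\lambda/\Lambda)$ is an average of sharp cutoffs at $u\Lambda$ with weight
$-d\chi^2(u)$.

For even $N$, the integral in (\ref{sigma}) has no pole at $z=N$, and the two rules
agree. For $N=2L+1$, they agree for $r<L$. At $r=L$, however, $c_L(z)$ has a simple
zero, while the integral has the pole $\phi(0)/(z-N)$. Thus
\begin{equation}
\sigma_L(\phi)=e_N\,\phi(0),\qquad e_N=c_L'(N)=-(N-3)!\;b_L(N).
\end{equation}
The coefficients of all even powers in the Taylor series of $x/\sin x$ are positive,
so $e_N\ne0$ for every odd $N\ge3$. The first values are $e_3=1/24$,
$e_5=-17/960$, and $e_7=367/8064$.

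The pointwise rule loses this term. Among the subtractions $l\le L$, it occurs only
for $l=r=L$, where it multiplies $\tau_{ik}[0]$ at $\lambda=0$. By (\ref{t0}), this
has $\tau_{00}[0]=ma/2$ and no spatial components. Combining this with (\ref{main}),
we obtain the last result.

\medskip\noindent
(V) {\it If $N$ is even or $K=0$, then $T^{\rm pw}_{ik}=T^{\rm ea}_{ik}$. If $N$ is odd
and $K=\pm1$, then in every Hadamard state}
\begin{equation}
T^{\rm pw}_{ik}=T^{\rm ea}_{ik}+\varrho\,t_it_k,\qquad
\varrho=\frac{B_N\,e_N}2\,\frac{m\,K^{(N-1)/2}}{a^{N-1}}\ne0 .
\label{dust}
\end{equation}

The extra term is the EMT of comoving dust, with
$$
\varrho=\frac{mK}{48\pi a^2}\quad(N=3),\qquad
\varrho=-\frac{17\,m}{7680\,\pi^2a^4}\quad(N=5).
$$
It is conserved, so a check of conservation cannot detect it. Nor can it be removed by
renormalizing the gravitational Lagrangian. In a space-time of constant curvature,
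every symmetric tensor built locally and covariantly from the metric is proportional to
$g_{ik}$, whereas the dust term is present both in de Sitter space with closed sections
and in the Milne universe. For example, for the Minkowski vacuum in five-dimensional
Milne coordinates ($K=-1$, $a=t$), the pointwise rule gives the energy density
$-17m/(7680\pi^2t^4)$ instead of zero. The interpretation of the five-dimensional
subtractions given in \cite{Pav} thus applies to the limit $z\to5$ of the continued
counterterms. A calculation performed at $N=5$ itself must include the term at
$\lambda=0$.

\section{Conclusions}

The $n$-wave procedure can be defined in any smooth globally hyperbolic space-time by
scaling the mass and the cutoff together in the exact vacuum EMT, as in (\ref{nw}).
Its subtractions are the local expressions (\ref{Tl}). In every dimension and every
Hadamard state, the resulting tensor equals that of the effective action method, see
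(\ref{main}). It is therefore conserved and independent of the spatial sections and
of the smearing. This covers the original anisotropic procedure of \cite{ZS}, as well
as Bianchi~IX and inhomogeneous metrics, for which the modes mix. The geometric
structure of the terms of all orders is given by (\ref{allorders}).

For homogeneous isotropic spaces, the polynomials (\ref{cr}) continue the momentum
measure in the dimension, and (\ref{FRW}) extends the three identities of \cite{Pav}
to every order. The customary subtraction is covariant precisely when $N$ is even or
$K=0$. In the remaining cases, covariance is restored by also subtracting the dust
term in (\ref{dust}).

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove (\ref{split}) and verify that spectral cutoffs have the form (\ref{C}).

With $\nu=j+1-N/2$, the integral (\ref{H}) equals
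$$
F_j=4(4\pi)^{-N/2}\bigl(\sqrt s/2m\bigr)^\nu K_\nu(m\sqrt s).
$$
The series for the Macdonald function of integer or half-integer order gives
\begin{equation}
F_j=Z_j+{\cal E}_1+{\cal E}_2\ln m+{\cal E}_3\,s^{1-N/2}+{\cal E}_4\ln s ,
\label{A1}
\end{equation}
where the ${\cal E}_r$ are entire functions of $(s,m)$ and
${\cal E}_2={\cal E}_4=0$ for odd $N$. The same identity holds for the boundary values.

In the variable $v$, the distribution $s^{1-N/2}$ satisfies the flat wave equation. For
even $N$, the distribution $\ln s$ is annihilated by the $(N/2)$th power of the flat wave
operator. Both facts follow from $\Box s^\alpha=-2\alpha(2\alpha+N-2)s^{\alpha-1}$ and its
derivative in $\alpha$, which hold before the boundary value is taken. Consequently, the
wave front sets of both distributions contain only null covectors.

Let $S$ be either of them or the constant $1$. Let $v^\varepsilon(X,Y)$ be the vector $v$
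for the metric $g^\varepsilon$. On a bounded set of $(X,Y)$, it is smooth in
$(X,Y,\varepsilon)$ for small $|\varepsilon|$, and at $\varepsilon=0$ it is $X-Y$ in an
orthonormal frame. A nonzero null covector has a nonzero spatial part. By compactness, its
pullback by $v^\varepsilon$ has a nonzero $d{\bf X}$ component for all small
$|\varepsilon|$. The rules for pullback and integration of wave front sets
(\cite{Hor}, Theorems 8.2.4 and 8.2.12) now show that
$$
\int S\bigl(v^\varepsilon(X,Y)\bigr)\,\Psi(X,Y,\bar m,\varepsilon)\,
d^{N-1}X\,d^{N-1}Y
$$
is smooth in $(X^0,Y^0,\bar m,\varepsilon)$ for every smooth $\Psi$ with fixed compact
support in $({\bf X},{\bf Y})$.

Substitute (\ref{A1}) in the definition of $f$. Spatial derivatives act on the smearing
kernels. Each of the terms with ${\cal E}_1,{\cal E}_3,{\cal E}_4$ gives a finite sum of
time derivatives of such integrals at $X^0=Y^0=0$, with coefficients smooth in
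$\varepsilon$ and polynomial in $\bar m^2$. Together they form $f_1$. The term with
${\cal E}_2$ gives $f_2\ln\bar m$. The reflection argument of Sec.~4 applies to each term
separately. This proves (\ref{split}). Since the proof works for each $F_j$ separately, it
also applies to (\ref{Dp}).

Now let $\chi(\lambda)=\int\psi(r)\cos(r\lambda)\,dr$, where $\psi\in C_0^\infty$ is real
and even and $\int\psi\,dr=1$. Let $\gamma$ be a complete metric on $\Sigma$ and $\nu_0$ a
constant. In the variable ${\bf v}=({\bf y}-{\bf x})/\varepsilon$, the operator
$\varepsilon^2(-\Delta_\gamma+\nu_0)$ becomes the elliptic operator
$$
{\cal B}=-\Delta_{\gamma({\bf x}+\varepsilon{\bf v})}+\varepsilon^2\nu_0 ,
$$
whose coefficients are smooth in $({\bf x},\varepsilon)$. The kernel
$\kappa({\bf x},\cdot,\varepsilon)$ is the distribution
$$
\phi\mapsto\int\psi(r)\,\bigl(\cos(r\sqrt{\cal B})\,\phi\bigr)(0)\,dr .
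$$
Finite propagation speed confines its support to a fixed ball \cite{CGT}. Energy estimates
show that it depends smoothly on $({\bf x},\varepsilon)$, each parameter derivative lying
in a Sobolev space that does not depend on $\psi$. Applying the transpose of ${\cal B}^k$
only replaces $\psi$ by $(-1)^k\psi^{(2k)}$. Elliptic regularity therefore makes $\kappa$
smooth in all variables. Conditions (\ref{kappa}) follow from $\chi(0)=1$ and from the
invariance of ${\cal B}$ under $({\bf v},\varepsilon)\to(-{\bf v},-\varepsilon)$.

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Here we prove (\ref{meas}). For $K=0$, the measure is $\lambda^{N-2}d\lambda$ and the
formula is exact. For $K=1$, the measure is concentrated at $\lambda=\rho+k$,
$k=0,1,\dots$, with weights $\lambda\,\Gamma(k+2\rho)/k!$ \cite{Pav}. For $K=-1$, it is
$|\Gamma(\rho+i\lambda)/\Gamma(i\lambda)|^2d\lambda$ on $\lambda>0$ \cite{CH}. Put
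$$
p_K(\lambda)=\prod_{j=0}^{\rho-1}(\lambda^2-Kj^2)\quad(N\mbox{ even}),\qquad
p_K(\lambda)=\lambda\prod_{j=1/2}^{\rho-1}(\lambda^2-Kj^2)\quad(N\mbox{ odd}).
$$
The spherical weights are $p_1(\lambda)$. The hyperbolic density is $p_{-1}(\lambda)$ for
even $N$ and $p_{-1}(\lambda)\tanh\pi\lambda$ for odd $N$.

The substitution $y=e^t-1$ shows that
$$
\frac{\Gamma(k+2\rho)}{k!}=(N-3)!\;\mathop{\rm Res}_{t=0}\,
\frac{e^{(k+\rho)t}}{(2\sinh(t/2))^{N-2}} .
$$
Together with (\ref{cr}), this gives
\begin{equation}
p_K(\lambda)=\sum_{0\le2r\le N-3}c_r(N)\,K^r\lambda^{N-2-2r}.
\label{B1}
\end{equation}
For $2r>N-3$, we have $c_r(N)=0$. The functional (\ref{sigma}) then vanishes unless its
integral has a pole. For even $\phi$, this happens only if $N=2L+1$ and $r=L+j$ with
$j\ge0$, in which case
\begin{equation}
\sigma_{L+j}(\phi)=c'_{L+j}(N)\,\frac{\phi^{(2j)}(0)}{(2j)!},\qquad
c'_{L+j}(N)=-(N-3)!\,(2j+1)!\;b_{L+j}(N).
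\label{B2}
\end{equation}

Let $N$ be even. For $K=-1$, formula (\ref{meas}) follows at once from (\ref{B1}). For
$K=1$, the polynomial $p_1$ is even and vanishes at the integers $|\lambda|<\rho$. The sum
is therefore half the sum over all integers. By Poisson's formula, it differs from
$\int_0^\infty p_1(\lambda)\phi(\lambda/n)\,d\lambda$ by $O(n^{-\infty})$, and
(\ref{meas}) follows again.

Let $N$ be odd. For $K=1$, the sum can be extended to all positive half-integers, and we
apply the Euler--Maclaurin formula. For $K=-1$, we expand $\phi(\lambda/n)$ against the
exponentially decreasing function $p_{-1}(\lambda)(\tanh\pi\lambda-1)$. In both cases,
$$
\int\phi(\lambda/n)\,d\mu\sim\int_0^\infty p_K(\lambda)\,\phi(\lambda/n)\,d\lambda
+\sum_{j\ge0}d_j(K)\,\frac{\phi^{(2j)}(0)}{(2j)!}\,n^{-2j}.
$$
The number $d_j(K)$ is obtained from the polynomial $\lambda^{2j}p_K(\lambda)$ by replacing
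each $\lambda^{2k+1}$ with $\zeta(-2k-1,\frac12)$ if $K=1$, and with
$$
-2\int_0^\infty\frac{\lambda^{2k+1}\,d\lambda}{e^{2\pi\lambda}+1}
=(-1)^{k+1}\,\zeta(-2k-1,\tfrac12)
$$
if $K=-1$. For the $r$th term of (\ref{B1}), we have $k+1=L+j-r$. Hence
$d_j(-1)=(-1)^{L+j}d_j(1)$.

The Hurwitz value $\zeta(-k,\frac12)$ is the constant term at $t=0$ of
$\sum\lambda^ke^{-\lambda t}$, summed over the positive half-integers. By the binomial
series, $d_j(1)$ is therefore the constant term of
$$
\sum_\lambda\lambda^{2j}p_1(\lambda)\,e^{-\lambda t}
=\Bigl(-\frac d{dt}\Bigr)^{2j+1}\frac{(N-3)!}{(2\sinh(t/2))^{N-2}} .
$$
This term is $-(N-3)!\,(2j+1)!\,b_{L+j}(N)$. Thus $d_j(K)=K^{L+j}c'_{L+j}(N)$, which by
(\ref{B2}) completes the proof of (\ref{meas}).

\end{document}
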